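\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\EC}{\mathrm{EC}}
\newcommand{\altop}{\alpha_{\mathrm{top}}}
\newcommand{\ii}{\mathrm i}

\begin{document}
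\title[An $L^2$ covariance formula for topological events]{An $L^2$ covariance formula and optimal mixing for topological events of smooth Gaussian fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The covariance formula of Beliaev, Muirhead and Rivera controls the dependence between topological events of a smooth Gaussian field by an $L^1$ norm of the covariance kernel. For fields on $\R^d$ we prove a formula that controls it by an $L^2$ norm. The formula applies to any number of domains, and its weight does not depend on the events, so it gives bounds in total variation. If the covariance and its derivatives decay like $|x|^{-\beta}$, the mixing error at scale $s$ improves from $s^{2d-\beta}$ to $s^{d-\beta}$. Hence all topological events decorrelate as soon as $\beta>d$, with no assumption of monotonicity or positivity. We show that both the rate and the threshold $d$ are optimal.
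\end{abstract}
\maketitle

\section{Introduction}

Let $f$ be a smooth Gaussian field on $\R^d$ with covariance $K$, and let $A_1,A_2$ be events determined by the topology of $\{f>0\}$ in domains $B_1,B_2$. Beliaev, Muirhead and Rivera \cite{BMR} proved that
\begin{equation}\label{e:bmr}
\cov(A_1,A_2)=\int_{B_1\times B_2}K(x,y)\,\big(d\pi^+(x,y)-d\pi^-(x,y)\big),
\end{equation}
where $\pi^\pm$ are the intensities of pairs of critical points that are pivotal in the same and in opposite directions. If correlations decay like $|x|^{-\beta}$ and the domains have size and separation of order $s$, this gives $\cov(A_1,A_2)=O(s^{2d-\beta})$. Estimating the mass of $\pi^\pm$ cannot do better in general: for the parity of the Euler characteristic, every interior critical point at level zero is pivotal.

In this paper we prove a formula that accounts for the cancellation between $\pi^+$ and $\pi^-$. For two events, our main result (Theorem \ref{t:main}) takes the form
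\[
\cov(A_1,A_2)=\int_0^1\E\big[\one_{A_1}(f^1_t)\,\one_{A_2}(f^2_t)\,W_t\big]\,dt+\mathcal R ,
\]
where $f_t^1,f_t^2$ are correlated copies of $f$. It has three features:
\begin{itemize}
\item The weight $W_t$ is the same for all events.
\item The remainder $\mathcal R$ is $O(e^{-c\sqrt s})$, however slowly $K$ decays.
\item Up to a similar error, $\E[W_t^2]^{1/2}$ is bounded by an $L^2$ norm of $K$ near $B_1\times B_2$. In the example above, this norm has order $s^{d-\beta}$.
\end{itemize}

The bound $s^{2d-\beta}$ goes back to Rivera and Vanneuville \cite{RV} in the plane, and to Piterbarg \cite{Pit} for Gaussian vectors. To our knowledge it has remained the best bound for general topological events. Muirhead and Vanneuville \cite[Theorem 4.2]{MV} reached $\beta>d$ (with $d=2$) for \emph{monotone} events, assuming a spectral density bounded below near the origin. They used the Cameron--Martin theorem, and Proposition \ref{p:score} below is a substitute for that theorem for shifts outside the Cameron--Martin space. Formula \eqref{e:bmr} has been extended to component counts by Beliaev, McAuley and Muirhead \cite{BMM}, and to Lipschitz functions of topological functionals by McAuley \cite{McA}. The resulting covariance bounds again involve the integral of $|K|$.

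\subsection{Topological events}
We use the framework of \cite{BMR}. An \emph{affine stratified set} is a compact set $B\subset\R^d$ partitioned into finitely many \emph{strata}. Each stratum is a connected open subset of an affine subspace, and its closure is a union of strata. The basic example is a box with its open faces of all dimensions. For a function $u$, let $[u]_B$ be the class of $\{u>0\}\cap B$ under isotopies of $B$ that preserve every stratum. A \emph{topological event} on $B$ is an event determined by $[f]_B$.

For $x\in B$, let $P_x$ be the orthogonal projection onto the direction of the stratum containing $x$, and set
\begin{equation}\label{e:r}
r(x)=\big(u(x)^2+|P_x\nabla u(x)|^2\big)^{1/2},\qquad r_B(u)=\min_{x\in B}r(x).
\end{equation}
The minimum exists because $r$ is lower semicontinuous. The only topological input to our main theorem is the following result of \cite[Section 5.2]{BMR}:
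\begin{equation}\label{e:top}
u\mapsto[u]_B\ \text{ is locally constant on }\ \{u\in C^2:r_B(u)>0\}.
\end{equation}
In particular it takes countably many values there.

\subsection{Optimal mixing for stationary fields}
Let $\altop(B_1,B_2)$ be the supremum of $|\cov(A_1,A_2)|$ over topological events $A_k$ on $B_k$. Let $\TV(B_1,\dots,B_n)$ be the total variation distance between the law of $([f]_{B_1},\dots,[f]_{B_n})$ and the product of its marginals. Then $\altop\le\TV$. For a stationary field we write $K(x,y)=\kappa(x-y)$, assume $\kappa\not\equiv0$, and set
\[
\bar\kappa(s)=\max_{|\alpha|\le4}\ \sup_{|x|\ge s}|\partial^\alpha\kappa(x)|.
\]
Fields need not be centred, so all levels are covered.

\begin{corollary}[Mixing]\label{c:mix}
Let $f$ be stationary and a.s.\ $C^3$, and let $B_1,B_2$ be disjoint affine stratified sets. If $\bar\kappa(s)=O(s^{-\beta})$ for some $\beta>d$, then
\[
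\altop(sB_1,sB_2)\le\TV(sB_1,sB_2)\le Cs^{d-\beta},\qquad s\ge1 .
\]
More generally, if the spectral measure dominates a positive multiple of Lebesgue measure on some ball, then $\TV(sB_1,sB_2)\le C\big(s^d\bar\kappa(cs)+e^{-c\sqrt s}\big)$ for $s\ge1$.
\end{corollary}

\begin{remark}
Suppose $f$ is $C^\infty$ and only $|\kappa(x)|=O(|x|^{-\beta})$ is known, with $\beta>d$. The interpolation inequality for derivatives on unit balls gives $\bar\kappa(s)\le s^{-\beta+o(1)}$, so the bound becomes $s^{d-\beta+o(1)}$.
\end{remark}

Neither the rate nor the threshold can be improved, even for cubes and for the smaller coefficient $\altop$.

\begin{theorem}[Optimality]\label{t:lower}
Let $\beta>\max(d-2,0)$. There are disjoint cubes $B_1,B_2$, and a stationary isotropic a.s.\ $C^3$ Gaussian field with $\kappa(x)=|x|^{-\beta}$ for $|x|\ge1$, such that for all large $s$
\[
\altop(sB_1,sB_2)\ge c\times\begin{cases}s^{d-\beta},&\beta>d,\\ 1/\log s,&\beta=d,\\ 1,&\beta<d.\end{cases}
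\]
\end{theorem}

\section{An $L^2$ covariance formula}

\subsection{The formula}
For $i,j\in\Z^d$ let $Q_i=i+[0,1]^d$ and
\[
|h|_i=\max_{|\alpha|\le2}\sup_{Q_i}|\partial^\alpha h|,\qquad
|K|_{ij}=\max_{|\alpha|,|\alpha'|\le2}\ \sup_{Q_i\times Q_j}|\partial_x^\alpha\partial_y^{\alpha'}K| .
\]
Let $\Lambda(B)=\{i:\dist(Q_i,B)\le1\}$. We do not need stationarity.

\begin{condition}\label{cond}
The Gaussian field $f$ is a.s.\ $C^3$, and $\sup_i\E\|f\|_{C^3(Q_i)}<\infty$. There are an open ball $\mathcal U\subset\R^d$ and $c>0$ such that $\var(\int f\,dm)\ge c\int_{\mathcal U}|\hat m(\omega)|^2d\omega$ for every finitely supported signed measure $m$.
\end{condition}

\begin{definition}[Regular sets]
Fix a finite family $\mathcal T$ of linear subspaces of $\R^d$ and $\delta\in(0,1]$. A \emph{plane} of $B$ is the affine hull of a stratum. We call $B$ \emph{regular} if the direction of every plane belongs to $\mathcal T$, and distinct planes with the same direction are at distance at least $\delta$.
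\end{definition}

Given any affine stratified set $B$, the sets $sB$, $s\ge1$, are all regular for a single choice of $\mathcal T,\delta$. So are all finite subcomplexes of the cubic lattice. Unless stated otherwise, constants $C,c>0$ depend only on $d$, $\mathcal T$, $\delta$ and the law of $f$.

\begin{definition}[Interpolation]
In Lemma \ref{l:noise} we write $f\overset{d}{=}g+\zeta$, where $g,\zeta$ are independent Gaussian fields and the \emph{noise} $\zeta$ is centred with rapidly decaying correlations. Let $g^0,\dots,g^n$ and $\zeta^1,\dots,\zeta^n$ be independent copies of these fields. For $t\in[0,1]$ and $1\le k\le n$ set
\[
g_t^k=\E g+\sqrt t\,(g^0-\E g)+\sqrt{1-t}\,(g^k-\E g),\qquad f^k_t=g_t^k+\zeta^k .
\]
Each $f_t^k$ has the law of $f$, and $f_0^1,\dots,f_0^n$ are independent.
\end{definition}

Given $B_1,\dots,B_n$, write $\mathbf C=([f]_{B_k})_{k\le n}$ and $\mathbf C_t=([f_t^k]_{B_k})_{k\le n}$, and set
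\[
\Sigma_K=\sum_{k<l}\ \sum_{i\in\Lambda(B_k),\,j\in\Lambda(B_l)}|K|_{ij}^2,\qquad
\Sigma_0=\sum_{k<l}\ \sum_{i\in\Lambda(B_k),\,j\in\Lambda(B_l)}e^{-\sqrt{|i-j|}} .
\]

\begin{theorem}[$L^2$ covariance formula]\label{t:main}
Let $f$ satisfy Condition \ref{cond} and let $B_1,\dots,B_n$ be regular. There are random variables $W_t$ such that, for every bounded function $\Psi$ of $n$ isotopy classes,
\begin{equation}\label{e:main}
\E\Psi(\mathbf C)-\E\Psi(\mathbf C_0)=\int_0^1\E\big[\Psi(\mathbf C_t)W_t\big]\,dt+\mathcal R(\Psi),
\end{equation}
where
\[
\sup_t\E W_t^2\le C(\Sigma_K+\Sigma_0),\qquad|\mathcal R(\Psi)|\le C\|\Psi\|_\infty\Sigma_0 .
\]
Consequently $\TV(B_1,\dots,B_n)\le C(\Sigma_K+\Sigma_0)^{1/2}$. The constant $C$ depends neither on $n$ nor on the sets.
\end{theorem}

The weight is given explicitly in \eqref{e:W}. When $n=2$ and $\Psi$ is a product of indicators, the left side of \eqref{e:main} is $\cov(A_1,A_2)$.

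\subsection{Further applications}
In this subsection $f$ is stationary and a.s.\ $C^3$, with $\bar\kappa(s)=O(s^{-\beta})$ for some $\beta>d$. The first application has no counterpart for the field itself, which may be analytic.

\begin{corollary}[Absolute regularity]\label{c:abs}
Let $d=1$, and let $\Xi_k$ record the sign of $f(k)$ and the number of zeros of $f$ in $(k,k+1)$. The joint law of $(\Xi_k)_{k<0}$ and $(\Xi_k)_{k\ge s}$ is within $O(s^{1-\beta})$ of the product of its marginals in total variation.
\end{corollary}

The second improves the bound $s^{2d-\beta+o(1)}$ of \cite[Corollary 1.6]{BMR}.

\begin{corollary}[Lower concentration]\label{c:conc}
Let $N(B)\ge0$ be a translation-covariant function of $[f]_B$ such that $N(B)\ge\sum_kN(B_k)$ for disjoint $B_k\subset B$. Suppose $s^{-d}N([0,s]^d)\to c_N>0$ in probability. Then for every $\eps>0$,
\[
\prob\big[N([0,s]^d)\le(c_N-\eps)s^d\big]=O\big(s^{d-\beta}(\log s)^{\beta/d}\big).
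\]
\end{corollary}

\subsection{Proof sketch}
As in \cite{Pit,BMR}, Gaussian interpolation reduces the problem to differentiating the probability of a topological event when the field is shifted by a function $h$. To first order, the topology feels $h$ only at critical points at level zero. We may therefore replace $h$ by any \emph{random} function that agrees with it at those points. We choose this function in the Cameron--Martin space of $\zeta$ and integrate by parts. This produces a Malliavin weight, of the kind used for discontinuous payoffs in \cite{FLLLT}.

The difficulty is to make the random function depend on the field with a square-integrable derivative. Matching $h$ at the most nearly critical point of each cube leads to a logarithmic divergence, caused by configurations in which two points compete. In Section \ref{s:local} we construct an affine function that matches $h$ at both. In Section \ref{s:global} we glue these functions with a band-limited partition of unity and remove the gluing error by a Neumann series.

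The use of $r$ to measure topological stability follows Nazarov and Sodin \cite{NS}. The weights in \eqref{e:Pi} are a variant of inverse-distance interpolation \cite{She}. Kergin interpolation was used to obtain uniform non-degeneracy in \cite{GS,AL}.

\begin{remark}[Scope]
Formula \eqref{e:bmr} holds for $C^2$ fields on manifolds, has no remainder, and its integrand contains $K$ undifferentiated. We do not reach that generality. We work on $\R^d$ under Condition \ref{cond}, and our bounds are informative only for well-separated sets.
\end{remark}

\section{Heart of the proof: interpolation at near-critical points}\label{s:local}

This section relies on two lemmas, which are proved in Section \ref{s:aux}.

\subsection{The noise}
Let $\omega_0$ be the centre of $\mathcal U$. Fix a real function $\theta$ with $\int\theta=1$, whose Fourier transform is supported in $(\mathcal U-\omega_0)\cap\{|\omega|<1\}$, and whose derivatives of all orders are $O(e^{-c|x|^{2/3}})$. The Fourier transform of a suitable even Gevrey bump function will do. By Poisson summation,
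\[
\sum_{j\in\Z^d}\theta(x-j)=1 .
\]
Let $R\ge10d$ be a constant, to be chosen in Section \ref{s:global} in terms of $\theta$ and $d$ only. Let $D$ and $D^+$ be the closed balls about the origin of radii $R+1$ and $R+2$.

\begin{lemma}\label{l:noise}
There are smooth real functions $\phi_1,\dots,\phi_N$, whose derivatives of all orders are $O(e^{-c|x|^{2/3}})$, with the following properties.
\begin{enumerate}
\item Their span contains $\re(e^{\ii\omega_0\cdot x}\theta(x)P(x))$ for every complex affine function $P$.
\item Take $v\in C^6(D^+)$ and at most seven points of $D^+$, counted with multiplicity. There is $z\in\R^N$ with $|z|\le C\|v\|_{C^6}$ such that $v$ and $\sum_pz_p\phi_p$ have the same $(k-1)$-jet at each point of multiplicity $k$.
\item Let $\zeta=\sum_{j\in\Z^d}\sum_{p\le N}\xi_{j,p}\,\phi_p(\cdot-j)$, with i.i.d.\ standard normal $\xi_{j,p}$. Then $f\overset{d}{=}g+\zeta$ for an a.s.\ $C^3$ Gaussian field $g$ independent of $\xi$. Each moment of $\|g\|_{C^3(Q_i)}$ is bounded uniformly in $i$.
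\end{enumerate}
\end{lemma}

\subsection{Near-critical points}
For the rest of this section $g\in C^3$ is \emph{deterministic}, $u=g+\zeta$, and $M=1+\|u\|_{C^3(D^+)}$. Constants do not depend on $g$.

Let $B$ be regular, with $\dist(0,B)\le R$. Let $X$ be the disjoint union of the \emph{pieces} $L\cap D$, over the planes $L$ of $B$ with $\dist(0,L)\le R$. There are at most $C$ pieces, and each is a point or a ball of radius at least one. Give each piece its Lebesgue measure, which is a unit mass for a point. Distances in $X$ are those of $\R^d$. For $x\in X$ let $T_x$ be the direction of its piece and $P_x$ the projection onto $T_x$. Define $r(x)$ by \eqref{e:r}, and set
\[
S_\eta=\{x\in X:r(x)\le\eta\},\qquad\Delta_\eta=\operatorname{diam}S_\eta\qquad(\operatorname{diam}\emptyset=0).
\]
Call $x\in X$ \emph{$\lambda$-degenerate} if at least one of the following holds:
\begin{itemize}
\item the Hessian of $u$ at $x$, restricted to $T_x$, has an eigenvalue in $[-\lambda,\lambda]$;
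\item for some $T\in\mathcal T$ with $T\not\subset T_x$, the projection of $\nabla u(x)$ onto $T$ has norm at most $\lambda$.
\end{itemize}
Write $\prob_m$ and $\E_m$ for probability and expectation restricted to $\{M\le m\}$, and put $b=18d+24$.

\begin{lemma}\label{l:small}
Let $m\ge1$, $\eta,\ell\in(0,1]$ and $\lambda\ge\eta$.
\begin{enumerate}
\item For $k\in\{1,2,3\}$,
\[
\prob_m[S_\eta\text{ contains $k$ points at mutual distances}\ge\ell]\le C(m/\ell)^b\eta^k .
\]
If one of the points is also required to be $\lambda$-degenerate, the bound holds with an extra factor $\lambda$.
\item If $\ell\ge\eta^{4/7}$, then $\prob_m[\Delta_\eta\ge\ell]\le Cm^b\eta^2\ell^{-3/2}$.
\end{enumerate}
\end{lemma}

In particular $\min_Xr>0$ a.s. Integrating (2), and using (1) with $k=1$ when $\Delta_\eta\le\eta^{4/7}$, we obtain
\begin{equation}\label{e:diam}
\E_m\Delta_\eta\le Cm^b\eta^{11/7},\qquad
\E_m\min(\Delta_\eta,\ell)^2\le Cm^b\big(\eta^{15/7}+\eta^2\ell^{1/2}\big).
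\end{equation}

\subsection{The interpolation operator}
Fix
\[
q=\frac1{2(b+3)^2},\qquad\gamma=\frac q{4(b+6)},\qquad a=\frac{4d+2}\gamma .
\]
For $(x,y)\in X^2$ let $\rho(x,y)=\big(r(x)^2+r(y)^2+\varpi(x,y)^2\big)^{1/2}$, where
\[
\varpi(x,y)=\begin{cases}|P_x(\nabla u(x)-\nabla u(y))|/|x-y|,&x\ne y\text{ in the same piece},\\ 1,&x=y\text{ in the same piece},\\ 0,&x,y\text{ in different pieces}.\end{cases}
\]
The term $\varpi$ stops two points near the same non-degenerate critical point from counting as a competing pair.

For $\eps\in[0,1/4]$ put $r_\eps=(r^2+\eps^2)^{1/2}$ and $\rho_\eps=(\rho^2+\eps^2)^{1/2}$. Let $\mu$ and $\nu$ be the probability measures on $X$ and $X^2$ with densities proportional to $r_\eps^{-a}$ and $\rho_\eps^{-a}$. For complex-valued $v\in C^2(D)$ write $\nabla v[x,y]=\int_0^1\nabla v(x+t(y-x))\,dt$, and define
\begin{equation}\label{e:Pi}
\mathsf s(v)=\int\nabla v[x,y]\,d\nu(x,y),\qquad
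\Pi^\eps v(z)=\int\big(v(x)+\mathsf s(v)\cdot(z-x)\big)\,d\mu(x).
\end{equation}
The function $\Pi^\eps v$ is affine and depends linearly on $v$. With $C_d$ depending only on $d$,
\begin{equation}\label{e:det}
|\Pi^\eps v(z)|+|\nabla\Pi^\eps v|\le C_d(R+|z|)\|v\|_{C^1(D)} .
\end{equation}
On $\{\eps+\min_Xr>0\}$ the operator $\Pi^\eps$ is differentiable in $u\in C^2(D)$, and both it and its derivative are continuous in $(\eps,u)$. We write $\partial_w$ for the derivative with respect to $u$ in the direction $w$.

\begin{proposition}\label{p:local}
\begin{enumerate}
\item There is a random variable $Y$ with $\E Y^2\le C(1+\|g\|_{C^3(D^+)})^C$ such that, for all $\eps,v,w$, the coefficients of $\partial_w\Pi^\eps v$ are bounded by $Y\|w\|_{C^2(D)}\|v\|_{C^2(D)}$.
\item As $\eps\to0$, uniformly for $g$ in bounded subsets of $C^3(D^+)$,
\[
\E\sup\big\{|(v-\Pi^\eps v)(x)|:x\in S_\eps,\ \|v\|_{C^2(D)}\le1\big\}=o(\eps),
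\]
where $\sup\emptyset=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume $\|v\|_{C^2(D)},\|w\|_{C^2(D)}\le1$. Put $\tilde v(x)=v(x)-\mathsf s(v)\cdot x$, which is $C$-Lipschitz.

\smallskip
\emph{Step 1: concentration of $\mu$ and $\nu$.} We claim that, for $0<\eta<1$,
\begin{equation}\label{e:conc}
\begin{aligned}
r_\eps\le\eta\text{ somewhere}&\ \Longrightarrow\ \mu[r>\eta^{1-\gamma}]\le CM^{4d}\eta^2,\\
\rho_\eps\le\eta\text{ somewhere}&\ \Longrightarrow\ \nu[\rho>\eta^{1-\gamma}]\le CM^{4d}\eta^2 .
\end{aligned}
\end{equation}
Let $t=\eta/M$. It suffices to find a set of measure at least $ct^{4d}$ on which $r_\eps$, respectively $\rho_\eps$, is at most $C\eta$. The normalising constant is then at least $ct^{4d}\eta^{-a}$, and \eqref{e:conc} follows because $\gamma a=4d+2$.

For $r_\eps$, and for a pair lying in different pieces, move the points by at most $t$. Now let $x\ne y$ lie in one piece, with centre $z$, and let $\mathbf e=(y-x)/|y-x|$. Then
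\begin{equation}\label{e:pen}
\varpi(x,y)=\Big|P_x\int_0^1\nabla^2u(x+\tau(y-x))\,\mathbf e\,d\tau\Big| .
\end{equation}
Take all pairs within $t^2/4$ of the points $(1-t)x+t(z-\mathbf e/2)$ and $(1-t)y+t(z+\mathbf e/2)$ in the plane of the piece. These pairs lie in the piece, and their positions and directions differ from those of $(x,y)$ by at most $Ct$. So $\rho_\eps\le C\eta$ on them, as required.

\smallskip
\emph{Step 2: proof of (2).} Let $\eta=2\eps$. We have $(v-\Pi^\eps v)(x)=\int(\tilde v(x)-\tilde v(y))\,d\mu(y)$. For $x\in S_\eps$, \eqref{e:conc} bounds this by $C(\Delta_{\eta^{1-\gamma}}+M^{4d}\eta^2)$. Apply \eqref{e:diam} with $m=\eta^{-\gamma}$, together with $\prob[M>m]\le\eta^3\,\E M^{3/\gamma}$. The expectation is $O(\eta^{11/7-(b+2)\gamma})=o(\eps)$.

\smallskip
\emph{Step 3: a dyadic bound for the derivative.} Writing $\mathbf x,\mathbf x'$ for elements of $X^2$, we have
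\begin{align*}
\partial_w\mathsf s(v)&=-a\iint\big(\nabla v[\mathbf x]-\nabla v[\mathbf x']\big)\frac{\partial_w\rho_\eps(\mathbf x)}{\rho_\eps(\mathbf x)}\,d\nu(\mathbf x)\,d\nu(\mathbf x'),\\
\partial_w\Pi^\eps v(z)&=\partial_w\mathsf s(v)\cdot\!\int(z-x)\,d\mu(x)-a\iint\big(\tilde v(x)-\tilde v(y)\big)\frac{\partial_wr_\eps(x)}{r_\eps(x)}\,d\mu(x)\,d\mu(y).
\end{align*}
Here $|\partial_wr_\eps|,|\partial_w\rho_\eps|\le C$, so for fixed $\eps>0$ the derivative is bounded.

For $\eta\in\{\frac12,\frac14,\dots\}$ let $\eta_1=\eta^{1-\gamma}$. Let $\Omega_\eta$ be the supremum of the quantities
\[
|\nabla v[\mathbf x]-\nabla v[\mathbf x']|\ \text{ with }\rho(\mathbf x),\rho(\mathbf x')\le\eta_1,\qquad
|\tilde v(x)-\tilde v(y)|\ \text{ with }x,y\in S_{\eta_1}.
\]
Split each double integral according to the interval $(\eta/2,\eta]$ that contains the denominator. Only $\eta\ge\eps$ occur, and denominators above $1/2$ contribute at most $C$. Applying \eqref{e:conc} to the second variable, we bound the coefficients of $\partial_w\Pi^\eps v$ by
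\begin{equation}\label{e:dyadic}
CM^{4d}+C\sum_{\eta\ge\eps}\Omega_\eta/\eta .
\end{equation}

\smallskip
\emph{Step 4: the oscillation at scale $\eta$.} Put
\[
\ell=\eta^q,\qquad\lambda=\ell^{b+3},\qquad m=\eta^{-\gamma},\qquad\eta_2=(4\eta_1/\ell)^{1-\gamma}\le4\eta^{1-2\gamma}/\ell .
\]
For $\eta$ below a constant $\eta_*$ we have $\eta_1\le\eta_2\le\lambda\le\min(\ell,\delta)/4$ and $m^{4d}\eta_2^2\le\lambda$. For such $\eta$, and a large constant $C_0$, let $\mathcal B_\eta$ be the event that at least one of the following holds:
\begin{enumerate}
\item[(a)] $M>m$;
\item[(b)] $S_{\eta_2}$ contains three points at mutual distances at least $\lambda$;
\item[(c)] $S_{\eta_2}$ contains two points at distance at least $\ell/2$, one of which is $C_0m\lambda$-degenerate.
\end{enumerate}
For $\eta\ge\eta_*$ let $\mathcal B_\eta$ be the sure event. We claim that, for $\eta\ge\eps$,
\begin{equation}\label{e:osc}
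\Omega_\eta\le C\,U_\eta,\qquad U_\eta:=\min(\Delta_{\eta_1},\ell)+\one_{\mathcal B_\eta}.
\end{equation}
We always have $\Omega_\eta\le C\Delta_{\eta_1}\le C$. So assume that $\mathcal B_\eta$ fails and that there are $x_0,y_0\in S_{\eta_1}$ with $|x_0-y_0|>\ell$. Since (b) fails, $S_{\eta_2}$ consists of two clusters, lying within $\lambda$ of $x_0$ and $y_0$ respectively.

Let $\rho(x,y)\le\eta_2$, so that $x,y\in S_{\eta_2}$. Suppose they lie in the same cluster. If they are in the same piece, then $x\ne y$, and \eqref{e:pen} gives $|P_x\nabla^2u(x)\mathbf e|\le Cm\lambda$. If they are in different pieces, then $T_x\ne T_y$ because $2\lambda<\delta$. Say $T_y\not\subset T_x$; then $|P_y\nabla u(x)|\le Cm\lambda$. In both cases (c) holds, a contradiction.

Hence every pair with $\rho\le\eta_2$ has one point in each cluster. As $\nabla v[x,y]$ is symmetric and Lipschitz, such pairs satisfy $|\nabla v[x,y]-\nabla v[x_0,y_0]|\le C\lambda$. Moreover $\rho_\eps(x_0,y_0)\le4\eta_1/\ell$, so \eqref{e:conc} gives $\nu[\rho>\eta_2]\le C\lambda$. Therefore $|\mathsf s(v)-\nabla v[x_0,y_0]|\le C\lambda$, and
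\[
|\tilde v(x_0)-\tilde v(y_0)|=\big|(\nabla v[x_0,y_0]-\mathsf s(v))\cdot(x_0-y_0)\big|\le C\lambda .
\]
It follows that $\Omega_\eta\le C\lambda\le C\ell$, which proves \eqref{e:osc}.

\smallskip
\emph{Step 5: proof of (1).} By Lemma \ref{l:small}(1) and \eqref{e:diam},
\[
\E U_\eta^2\le C\eta^3\,\E M^{3/\gamma}+C\eta^{-(b+6)\gamma}\Big(\eta^3\ell^{-3-b(b+3)}+\eta^2\ell+\eta^{15/7}+\eta^2\ell^{1/2}\Big).
\]
By the choice of $q$ and $\gamma$, this is at most $C\eta^{2+q/4}\,\E M^{3/\gamma}$. In view of \eqref{e:dyadic} and \eqref{e:osc}, we may take $Y=CM^{4d}+C\sum_\eta U_\eta/\eta$. Minkowski's inequality gives the bound on $\E Y^2$.
\end{proof}

\section{Proofs of the auxiliary lemmas}\label{s:aux}

\subsection{Extracting the noise: Proof of Lemma \ref{l:noise}}
Let $\mathcal V$ be the span of all translates of the functions in (1). Its elements have the stated decay, and their spectrum lies in $\mathcal U\cup-\mathcal U$. The space $\mathcal V$ is dense in $C^6(D^+)$. Indeed, a compactly supported distribution that annihilates $\mathcal V$ has an entire Fourier transform vanishing on an open subset of $\R^d$, and so is zero.

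We use Kergin interpolation \cite{Ker,Mic}. For any seven points of $D^+$ there is a projection $\mathcal K$ from $C^6(D^+)$ onto the space $\mathcal P$ of polynomials of degree at most six, which preserves the $(k-1)$-jet at each point of multiplicity $k$. Its norm is bounded uniformly in the points. Choose a linear map $\mathcal J:\mathcal P\to\mathcal V$ so close to the inclusion in $C^6(D^+)$ that $\|\mathcal K\mathcal J-\mathrm{Id}\|\le1/2$ for every $\mathcal K$. Then $\mathcal J(\mathcal K\mathcal J)^{-1}\mathcal Kv$ has the required jets. So (1) and (2) hold for a suitable finite family in $\mathcal V$, and they survive multiplication of the family by a small positive constant.

For a finitely supported signed measure $m$, let $F_p(y)=\int\phi_p(x-y)\,dm(x)$. By the Sobolev inequality on unit cubes and Plancherel's theorem,
\[
\var\Big(\int\zeta\,dm\Big)=\sum_{j,p}F_p(j)^2\le C\sum_p\|F_p\|_{H^d}^2\le C\int_{\mathcal U}|\hat m|^2 .
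\]
After scaling down the $\phi_p$, Condition \ref{cond} shows that $K_g:=K-K_\zeta$ is positive semidefinite, where $K_\zeta$ is the covariance of $\zeta$. Let $g$ be independent of $\xi$, with mean $\E f$ and covariance $K_g$. Then $g+\zeta\overset{d}{=}f$. The regularity and moment bounds pass from $f$ and $\zeta$ to $g=(g+\zeta)-\zeta$, since all moments of a Gaussian seminorm are comparable. \qed

\subsection{Small-ball estimates: Proof of Lemma \ref{l:small}}
We work on $\{M\le m\}$.

\emph{Part (1).} The bound is trivial if $\eta>\ell$. Otherwise, move the points to an $\eta/4$-net of their pieces, whose dimensions we call $d_1,\dots,d_k$. There are at most $C\eta^{-\sum d_i}$ choices. The new points are $\ell/2$-separated and satisfy $r\le Cm\eta$. A $\lambda$-degenerate point, which we list first, becomes $Cm\lambda$-degenerate.

Consider the vector formed by the $2$-jet of $u$ at the first point and its $1$-jets at the others. Using bump functions, any unit value of this vector is attained by a function of $C^6$ norm at most $C\ell^{-6}$. By Lemma \ref{l:noise}(2), the covariance of the vector is therefore at least $c\ell^{12}\,\mathrm{Id}$. So it is the sum of $c\ell^6$ times a standard Gaussian vector and an independent vector. Condition on the latter. The constraints on $r$ have probability at most $C(m\eta/\ell^6)^{k+\sum d_i}$, which gives the first bound.

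Degeneracy confines one further independent Gaussian coordinate to a set of measure at most $Cm\lambda$. In the first alternative this is the component of the restricted Hessian along the identity. In the second it is the derivative along a fixed unit vector of $(T+T_x)\cap T_x^\perp$. Either way we gain a factor $Cm\lambda/\ell^6$.

\smallskip
\emph{Part (2).} By dyadic summation and part (1), it suffices to treat $\ell<\delta/2$ and the event $\mathcal A$ that $S_\eta$ contains points of two given planes $L,L'$ at a distance in $[\ell,2\ell]$. Let $T,T'$ be their directions and $k,k'$ their dimensions. By regularity, either $L=L'$ or, after swapping them, $T'\not\subset T$.

Let $T_0=T\cap T'$, and let $T_1,T_2$ be its orthogonal complements in $T,T'$. Let $\pi_0,\pi_1,\pi_2$ be the projections onto the first three summands in
\[
\R^d=T_0\oplus T_1\oplus T_2\oplus(T+T')^\perp .
\]
Fix $x\in L\cap D^+$ and $y\in L'\cap D^+$ with $\ell/2\le|y-x|\le3\ell$. Put $\mathbf e=(y-x)/|y-x|$ and $\bar z=z-x$. Consider the following $k+k'+2$ linear functionals and test functions of $z$, where $t$ runs over fixed orthonormal bases:
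\[
\begin{array}{l|l}
\text{functionals}&\text{test functions}\\ \hline
u(x)&1\\
t\cdot\nabla u(x)\ (t\in T),\quad t\cdot\nabla u(y)\ (t\in T_2)&\text{the dual linear forms in }\bar z\\
t\cdot(\nabla u(y)-\nabla u(x))\ (t\in T_0)&(t\cdot\bar z)(\mathbf e\cdot\bar z)-\frac12(t\cdot\mathbf e)(\mathbf e\cdot\bar z)^2\\
u(y)-u(x)&(\mathbf e\cdot\bar z)^2(3|y-x|-2\,\mathbf e\cdot\bar z)\\
&\qquad+|\pi_2(y-x)|^2-|\pi_2(y-z)|^2
\end{array}
\]
The functions in the third row have gradient $0$ at $x$ and $|y-x|\,t$ at $y$. The last function vanishes at $x$, has gradient $0$ at $y$, and has gradient orthogonal to $T$ at $x$. Thus each test function is annihilated by the functionals in earlier rows. The matrix of pairings is block triangular, with determinant
\[
|y-x|^{\dim T_0}\big(|y-x|^3+|\pi_2(y-x)|^2\big).
\]
By Lemma \ref{l:noise}(2) we may replace the test functions by combinations of the $\phi_p$ with bounded coefficients. By the Cauchy--Binet formula, the covariance determinant of the functionals is then at least $c$ times the square of this determinant. Bounding the Gaussian density by its maximum gives
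\begin{equation}\label{e:two}
\prob[r(x),r(y)\le Cm\eta]\le\frac{C(m\eta)^{k+k'+2}}{\ell^{\dim T_0}\big(\ell^3+|\pi_2(y-x)|^2\big)} ,
\end{equation}
where $r$ is extended to $L\cap D^+$ and $L'\cap D^+$ by the same formula.

Let $\mathcal M$ be the measure of the set of pairs $(x,y)$ as above for which $r(x),r(y)\le Cm\eta$. We integrate \eqref{e:two} in the coordinates $\pi_0x$ and $\pi_i(y-x)$, $i=0,1,2$, on $L\times L'$.

If $T'\not\subset T$, then $\dim T_2\ge1$. Since $\int_\R(\ell^3+\tau^2)^{-1}d\tau=\pi\ell^{-3/2}$, we get $\E\mathcal M\le C(m\eta)^{k+k'+2}\ell^{-3/2}$. On $\mathcal A$ we have $\mathcal M\ge c\eta^{k+k'}$, by moving each point at most $\eta/8$. Markov's inequality gives the result.

If $L=L'$, we only get $\E\mathcal M\le C(m\eta)^{2k+2}\ell^{-3}$, but the lower bound on $\mathcal M$ improves. Let $\tau=\eta\ell^{-3/4}/8$. Then $\tau\le\ell/8$, because $\ell\ge\eta^{4/7}$. On the segment joining the two points, compare $P_x\nabla u$ with its linear interpolant. Within distance $\tau$ of either end, $|P_x\nabla u|\le\eta+Cm\tau\ell\le Cm\eta$, and hence also $|u|\le Cm\eta$. Taking $\eta/8$-neighbourhoods in $L$ of these two short segments gives $\mathcal M\ge c(\tau\eta^{k-1})^2=c\,\eta^{2k}\ell^{-3/2}$ on $\mathcal A$. Markov's inequality again gives the result. \qed

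\section{Proof of the main theorem: from local to global}\label{s:global}

\subsection{Gluing the local operators}
Let $B$ be regular, let $g\in C^3(\R^d)$ be deterministic, and let $u=g+\zeta$. Put $J=\{j\in\Z^d:\dist(j,B)\le R\}$. For $j\in J$, let $\Pi_j$ and $Y_j$ be the objects $\Pi^\eps$ and $Y$ of Section \ref{s:local}, centred at $j$. The results of that section apply to them, since the law of $\zeta$ is $\Z^d$-invariant.

Let $\chi$ be smooth, equal to $1$ on $\{|x|\le R-1\}$, supported in $\{|x|<R\}$, and of $C^2$ norm at most $C_d$. Write $\theta_j,\chi_j$ for translates by $j$. For complex $v$ with bounded $C^2$ norm, define
\[
\mathcal Ev=\sum_{j\in\Z^d}\theta_j(1-\chi_j)v-\sum_{j\in J}\theta_j(1-\chi_j)\Pi_jv .
\]
Since $\sum_j\theta_j=1$, and $\chi_j$ vanishes on $B$ for $j\notin J$,
\begin{equation}\label{e:glue}
v-\mathcal Ev=\sum_{j\in J}\theta_j\Pi_jv+\sum_{j\in J}\theta_j\chi_j(v-\Pi_jv)\qquad\text{on }B .
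\end{equation}
By \eqref{e:det}, $|\mathcal Ev|_i\le\sum_k\Theta_0(i-k)|v|_k$ for a deterministic $\Theta_0\ge0$ satisfying
\[
\|\Theta_0\|_{\ell^1}\le C_{\theta,d}\,R^d\sum_{|i|\ge R/2}|i|\,e^{-\sqrt{|i|}} .
\]
We now fix $R$ so that this is at most $1/2$. Then $\mathrm{Id}-\mathcal E$ is inverted by its Neumann series.

Let $\chi_B$ be a smooth cutoff, equal to $1$ on $B$, supported within distance $1$ of $B$, and of $C^2$ norm at most $C_d$. Given a real $h\in C^2(\R^d)$, put
\[
v=(\mathrm{Id}-\mathcal E)^{-1}\big(e^{-\ii\omega_0\cdot x}\chi_Bh\big).
\]
By Lemma \ref{l:noise}(1), with a fixed linear choice of coefficients, we can write
\[
\re\big(e^{\ii\omega_0\cdot x}\theta_j\Pi_jv\big)=\sum_pV_{j,p}(h)\,\phi_p(\cdot-j),\qquad j\in J.
\]
By \eqref{e:glue}, the function $w=h-\sum_{j,p}V_{j,p}(h)\phi_p(\cdot-j)$ satisfies
\begin{equation}\label{e:w}
w=\re\Big(e^{\ii\omega_0\cdot x}\sum_{j\in J}\theta_j\chi_j(v-\Pi_jv)\Big)\qquad\text{on }B.
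\end{equation}

Let $\partial_{k,p'}=\partial/\partial\xi_{k,p'}$. For any such derivative $\partial$,
\[
\partial v=-(\mathrm{Id}-\mathcal E)^{-1}\sum_{l\in J}\theta_l(1-\chi_l)(\partial\Pi_l)v .
\]
Put $H_i=|h|_i\one_{i\in\Lambda(B)}$. By \eqref{e:det}, Proposition \ref{p:local}(1) and the decay of $\theta$ and the $\phi_p$, there is a deterministic $\Theta\in\ell^1(\Z^d)$, independent of $B,g,\eps$, such that
\begin{equation}\label{e:V}
|V_{j,p}(h)|\le(\Theta*H)_j,\qquad
|\partial_{k,p'}V_{j,p}(h)|\le\sum_{l\in J}\Theta(j-l)\Theta(k-l)\,Y_l\,(\Theta*H)_l .
\end{equation}
Let $(\mathsf V_\iota)$ be the finite list of all the linear functionals $V_{j,p}$ and $\partial_{k,p'}V_{j,p}$ with $j,k\in J$. By \eqref{e:V} and the Cauchy--Schwarz inequality, there are random $m_{\iota i}\ge0$, independent of $\eps$, such that
\begin{equation}\label{e:matrix}
|\mathsf V_\iota h|\le\sum_{i\in\Lambda(B)}m_{\iota i}|h|_i,\qquad
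\sum_\iota\Big(\sum_im_{\iota i}x_i\Big)^2\le\sum_iZ_ix_i^2\quad\text{for all }(x_i),
\end{equation}
where $Z_i=C+C\sum_{l\in J}\Theta(l-i)Y_l^2$.

\subsection{Differentiating in an arbitrary direction}
Define the Gaussian divergence
\[
\sigma^\eps(h)=\sum_{j\in J,\ p\le N}\big(\xi_{j,p}V_{j,p}(h)-\partial_{j,p}V_{j,p}(h)\big),
\]
and write $\sigma=\sigma_{B,g}$ for $\sigma^0$. Almost surely, $\sigma$ is a continuous linear functional on $C^2$.

\begin{proposition}\label{p:score}
For $h\in C^2(\R^d)$,
\begin{equation}\label{e:score}
\E\sigma(h)=0,\qquad\E\sigma(h)^2\le\E\sum_\iota(\mathsf V_\iota h)^2\le\sum_{i\in\Lambda(B)}\E[Z_i]\,|h|_i^2 .
\end{equation}
Let $\Phi$ be a bounded function of isotopy classes, and let $\bar\Phi(g)=\E\Phi([g+\zeta]_B)$. For $h\in C^3$,
\[
\frac d{dt}\Big|_{t=0}\bar\Phi(g+th)=\E\big[\Phi([g+\zeta]_B)\,\sigma_{B,g}(h)\big],
\]
and the right side is continuous in $(g,h)\in C^3\times C^3$.
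\end{proposition}

\begin{proof}
For $\eps>0$, the vector field $V$ is bounded and $C^1$ with bounded derivative in the finitely many variables $(\xi_{j,p})_{j\in J}$. Gaussian integration by parts gives $\E\sigma^\eps(h)=0$ and $\E\sigma^\eps(h)^2=\E|V|^2+\E\operatorname{tr}[(\partial V)^2]$. Hence \eqref{e:score} holds for $\sigma^\eps$. As $\eps\to0$, each $\mathsf V_\iota h$ converges a.s.\ and is dominated in $L^2$ by \eqref{e:matrix}. So $\sigma^\eps(h)\to\sigma(h)$ a.s.\ and in $L^1$, and \eqref{e:score} follows by Fatou's lemma. The asserted continuity also follows from a.s.\ continuity and boundedness in $L^2$, using \eqref{e:top}.

Fix a smooth $\psi$ equal to $0$ on $[0,1/2]$ and to $1$ on $[1,\infty)$. By \eqref{e:top}, the functional $\Phi^\eps(u)=\Phi([u]_B)\,\psi(r_B(u)/\eps)$ is Lipschitz. Let $u_t=g+th+\zeta$, and let $V,w,\sigma^\eps$ be computed from $u_t$. By Rademacher's theorem, $r_B(u_t)$ is differentiable at almost every $(t,(\xi_{j,p})_{j\in J})$. At such points,
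\[
\frac d{dt}\Phi^\eps(u_t)=\sum_{j,p}V_{j,p}(h)\,\partial_{j,p}\Phi^\eps(u_t)+\partial_w\Phi^\eps(u_t).
\]
Integrating by parts,
\begin{equation}\label{e:ibp}
\E\Phi^\eps(u_1)-\E\Phi^\eps(u_0)=\int_0^1\E[\Phi^\eps(u_t)\sigma^\eps(h)]\,dt+\int_0^1\E[\partial_w\Phi^\eps(u_t)]\,dt .
\end{equation}

We show that the last term tends to zero. In this paragraph constants may depend on $B,g,h,\Phi$; in particular $v$ and $w$ have bounded $C^2$ norms. Let $x\in B$ minimise $r$. At a point of differentiability with $r_B>0$ we have $\partial_wr_B=\partial_wr(x)$, so
\[
|\partial_w\Phi^\eps|\le C\eps^{-1}|\partial_wr(x)|\,\one_{0<r(x)\le\eps}.
\]
Since $x$ minimises $r^2$ on its stratum, which is open in its plane,
\[
\big(P_x\nabla^2u_t(x)+u_t(x)\big)P_x\nabla u_t(x)=0 .
\]
If $P_x\nabla u_t(x)\ne0$, then $x$ is an $\eps$-degenerate point with $r(x)\le\eps$. This has probability $o(\eps)$ by Lemma \ref{l:small}(1) with $m=\eps^{-\gamma}$, and $|\partial_wr(x)|\le C$. If $P_x\nabla u_t(x)=0$, then $|\partial_wr(x)|=|w(x)|$. By \eqref{e:w} and Proposition \ref{p:local}(2), $\E[|w(x)|\one_{r(x)\le\eps}]=o(\eps)$. Both estimates are uniform in $t$.

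Letting $\eps\to0$ in \eqref{e:ibp} gives
\[
\bar\Phi(g+h)-\bar\Phi(g)=\int_0^1\E\big[\Phi([u_t]_B)\,\sigma_{B,g+th}(h)\big]\,dt .
\]
Rescaling $h$ and using continuity completes the proof.
\end{proof}

\subsection{Completing the proof of Theorem \ref{t:main}}
From now on $g$ is the random field of Lemma \ref{l:noise}. Let $\sigma_t^k$ be the functional $\sigma_{B_k,g_t^k}$ built from the coefficients $\xi^k$ of $\zeta^k$, and define
\begin{equation}\label{e:W}
W_t=\sum_{k<l}(\sigma_t^k\otimes\sigma_t^l)K_g,\qquad\mathcal R(\Psi)=\E\Psi(\mathbf C)-\E\Psi(\mathbf C_1).
\end{equation}
Here $\sigma^k_t$ acts on the first variable of $K_g$ and $\sigma^l_t$ on the second.

\smallskip
\emph{The weight.} Condition on $g^0,\dots,g^n$. The $(k,l)$ term of $W_t$ depends only on $\xi^k,\xi^l$, and has mean zero in each of them. So distinct terms are orthogonal. Apply the first inequality in \eqref{e:score} once in each variable, and then \eqref{e:matrix} once in each variable. This gives
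\[
\E\big((\sigma_t^k\otimes\sigma_t^l)K_g\big)^2\le\E\sum_{\iota,\iota'}\big((\mathsf V^k_\iota\otimes\mathsf V^l_{\iota'})K_g\big)^2\le\sum_{i\in\Lambda(B_k),\,j\in\Lambda(B_l)}\E[Z_i^kZ_j^l]\,|K_g|_{ij}^2 .
\]
The variables $Z_i^k$ and $Z_j^l$ are conditionally independent. By Proposition \ref{p:local}(1) and Lemma \ref{l:noise}(3), their conditional means are bounded in $L^2$. Hence $\E[Z_i^kZ_j^l]\le C$. Since $|K_g|_{ij}\le|K|_{ij}+Ce^{-\sqrt{|i-j|}}$, we obtain $\E W_t^2\le C(\Sigma_K+\Sigma_0)$.

\smallskip
\emph{The formula.} There are countably many classes, so by linearity and dominated convergence we may take $\Psi=\Phi_1\otimes\dots\otimes\Phi_n$. Then $\E\Psi(\mathbf C_t)=\E\prod_k\bar\Phi_k(g_t^k)$. Let $g'$ be an independent copy of $g-\E g$. We claim that
\[
\E\Psi(\mathbf C_1)-\E\Psi(\mathbf C_0)=\int_0^1\sum_{k<l}\E\Big[\partial_{g'}\bar\Phi_k(g_t^k)\,\partial_{g'}\bar\Phi_l(g_t^l)\prod_{k'\ne k,l}\bar\Phi_{k'}(g_t^{k'})\Big]dt .
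\]
If $g$ is finite-dimensional, this is the standard Gaussian interpolation formula. Only the cross-covariances $tK_g$ vary with $t$, so $C^1$ factors suffice, by mollification. In general, expand $g-\E g$ as a Gaussian series, which converges a.s.\ and in every $L^p$ in the $C^3$ norm of a large ball. By Proposition \ref{p:score}, the derivatives are continuous and grow polynomially in this norm, so we may pass to the limit.

Now insert the derivative formula of Proposition \ref{p:score}. Averaging $\sigma^k_t(g')\sigma^l_t(g')$ over $g'$ gives $(\sigma_t^k\otimes\sigma_t^l)K_g$, which proves \eqref{e:main}.

\smallskip
\emph{The remainder.} Assign each $j\in\Z^d$ to an index $k$ for which $\Lambda(B_k)$ is nearest to $j$, and set $\xi_{j,p}=\xi^k_{j,p}$. This defines a copy of $\zeta$, and we realise $f$ as $g^0+\zeta$. Recall that $f_1^k=g^0+\zeta^k$.

For $i\in\Lambda(B_k)$, let $d_i=\dist(i,\bigcup_{l\ne k}\Lambda(B_l))$. Every $j$ not assigned to $k$ has $|j-i|\ge d_i/2$. Hence
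\[
\tau_i:=\E|f-f_1^k|_i\le Ce^{-cd_i^{2/3}}.
\]
Apply \eqref{e:top} along the segment from $f$ to $f_1^k$. We get $[f]_{B_k}=[f_1^k]_{B_k}$ unless $\min_{B_k\cap Q_i}r\le C|f-f_1^k|_i$ for some $i$, where $r$ is computed from $f$. Lemma \ref{l:small}(1), with $m=\eta^{-1/(2b)}$, gives $\prob[\min_{B_k\cap Q_i}r\le\eta]\le C\eta^{1/2}$. So cube $i$ causes a failure with probability at most
\[
C\inf_{\eta>0}\big(\eta^{1/2}+\tau_i/\eta\big)\le C\tau_i^{1/3}\le Ce^{-\sqrt{d_i}} .
\]
Summing over $k$ and $i$ gives $\prob[\mathbf C\ne\mathbf C_1]\le C\Sigma_0$, and hence the bound on $\mathcal R$.

Finally, \eqref{e:main} gives $\TV\le C(\Sigma_K+\Sigma_0)^{1/2}+C\Sigma_0$. As $\TV\le1$, the last term can be absorbed. \qed

\section{Proofs of the applications}

\subsection{Upper bounds}
If $\bar\kappa(s)=O(s^{-\beta})$ with $\beta>d$, the spectral density is continuous and not identically zero. So it is bounded below on some ball. Thus Condition \ref{cond} holds in all three corollaries.

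\begin{proof}[Proof of Corollary \ref{c:mix}]
The sums $\Sigma_K$ and $\Sigma_0$ have $O(s^{2d})$ terms. For large $s$ these are at most $\bar\kappa(cs)^2$ and $e^{-c\sqrt s}$ respectively. Apply Theorem \ref{t:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:abs}]
For integers $s,n$, stratify $B_1=[-n,0]$ and $B_2=[s,s+n]$ by the integer points. Then $\Sigma_K+\Sigma_0\le Cs^{2-2\beta}$ uniformly in $n$. Apply Theorem \ref{t:main} and let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:conc}]
We follow the packing argument of \cite{RV,BMR}. Let $n=\lceil(\log s)^{1/d}\rceil$. Divide $[0,s]^d$ into $n^d$ equal cubes, and shrink each about its centre by a factor $1-\eps'$. By Theorem \ref{t:main}, their counts are within $Cs^d(s/n)^{-\beta}$ of an independent family in total variation.

Call a cube bad if its count is less than $c_N-\eps'$ times its volume. This has probability $p_s\to0$. For small $\eps'$, the event in question forces at least $\eps'n^d$ cubes to be bad. For independent counts this has probability at most $(2p_s^{\eps'})^{n^d}$, which decays faster than any power of $s$.
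\end{proof}

\subsection{Optimality: Proof of Theorem \ref{t:lower}}
Put $I(s)=\int_1^st^{d-\beta-1}dt$ and $\tau=s^{d/2-\beta}I(s)^{-1/2}$. It suffices to show that $\altop\ge c\,s^\beta\tau^2$.

\smallskip
\emph{The field.} Let $\psi\ge0$ be radial, $C^8$ and supported in the unit ball, with $\hat\psi(\omega)\ge c(1+|\omega|)^{-2d-8}$. For example, multiply the convolution square of a small non-negative radial bump by the Bessel kernel with Fourier transform $(1+|\omega|^2)^{-d-4}$. Define
\[
\kappa(x)=c_0\int_1^\infty\psi(x/t)\,t^{-\beta-1}dt .
\]
For a suitable $c_0$, $\kappa(x)=|x|^{-\beta}$ when $|x|\ge1$. The field is a.s.\ $C^3$, and its spectral density satisfies
\begin{equation}\label{e:spec}
\varrho(\omega)=c\int_1^\infty t^{d-\beta-1}\hat\psi(t\omega)\,dt\ge c\,I(s)\,(1+s|\omega|)^{-2d-8}\qquad\text{for all }s\ge1.
\end{equation}
In particular its $2$-jets at distinct points are jointly non-degenerate. The constant mean $\mathfrak m$ is chosen below. Let $\vartheta$ be the reflection in $\{x_1=0\}$, and let $B_1=[1,2]^d$, $B_2=\vartheta B_1$, $y=(-s,0,\dots,0)$ and $h=\kappa(\cdot-y)$.

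\smallskip
\emph{Reflection positivity.} The kernel $|x-\vartheta x'|^{-\beta}$ is positive semidefinite on $\{x_1\ge1\}$ (compare \cite{FILS}). Indeed, for $\beta>\max(d-2,0)$, scaling gives $|x|^{-\beta}=c\int_0^\infty G_m(x)\,m^{\beta-d+1}dm$, where $G_m$ is the Green function of $-\Delta+m^2$. Each $G_m$ is reflection positive.

A Gaussian measure with reflection positive covariance is reflection positive \cite[Theorem 6.2.2]{GJ}. Thus $(F,F')\mapsto\cov(F(f),F'(f\circ\vartheta))$ is a positive semidefinite form on square-integrable functionals of $f|_{\{x_1\ge1\}}$. Let
\[
\Gamma=\E\big[f(y)-\mathfrak m\,\big|\,[f]_{sB_1}\big],\qquad A=\{\Gamma>0\}.
\]
The event $A$ is topological on $sB_1$, and its reflection is topological on $sB_2$. Apply the Cauchy--Schwarz inequality with $F=\one_A$ and $F'=f(\vartheta y)$:
\begin{equation}\label{e:rp}
\altop(sB_1,sB_2)\ge(2s)^\beta\cov(\one_A,f(y))^2=\tfrac14(2s)^\beta(\E|\Gamma|)^2 .
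\end{equation}
By H\"older's inequality, $\E|\Gamma|\ge\|\Gamma\|_2^3/\|\Gamma\|_4^2$. So it remains to prove $\|\Gamma\|_4\le C\tau$ and $\|\Gamma\|_2\ge c\tau$.

\smallskip
\emph{The fourth moment.} On $sB_1$ we have $h(x)=s^{-\beta}H(x/s)$ for a fixed $H\in C_c^\infty$. By \eqref{e:spec}, the squared Cameron--Martin norm of $s^{-\beta}H(\cdot/s)$ is
\[
c\,s^{2d-2\beta}\int|\hat H(s\omega)|^2\varrho(\omega)^{-1}d\omega\le C\tau^2 .
\]
Let $Z$ be the corresponding centred Gaussian variable. Then $f(y)-\mathfrak m-Z$ is independent of $f|_{sB_1}$. So $\Gamma$ is a conditional expectation of $Z$, and $\|\Gamma\|_4\le\|Z\|_4\le C\tau$.

\smallskip
\emph{The second moment.} Let $\EC$ be the Euler characteristic of $\{f\ge0\}\cap sB_1$, which is a.s.\ determined by $[f]_{sB_1}$. By Morse theory \cite[Section 9.4]{AT}, $\EC$ is a sum over the faces $F$ and the critical points $x$ of $f|_F$. Each term lies in $\{0,\pm1\}$ and depends only on the $2$-jet of $f$ at $x$ and on the type of face.

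Split this sum among unit cubes. The contributions have bounded second moments, since a $C^3$ Gaussian field with non-degenerate $2$-jets has a locally square-integrable number of critical points \cite{GS}. At distant points $x,x'$, the two-point Kac--Rice density is a smooth function of the cross-covariance of the two jets. This cross-covariance is $O(|x-x'|^{-\beta})$, and the density factorises when it vanishes. Summing over pairs of cubes gives
\[
\var\EC\le Cs^dI(s).
\]

Next, the conditional mean of $f(y)-\mathfrak m$ given the $2$-jet of $f$ at $x$ is linear in the $2$-jet of $h$ at $x$. The Kac--Rice formula therefore gives
\[
\cov(\EC,f(y))=\sum_F\sum_{|\alpha|\le2}c_{F,\alpha}\int_F\partial^\alpha h=c_*\int_{sB_1}h+O(s^{d-1-\beta}),
\]
with coefficients independent of $s$. The coefficient $c_*$ is the derivative in $\mathfrak m$ of the mean Euler characteristic per unit volume. That mean is a non-zero multiple of $H_{d-1}(z)e^{-z^2/2}$, where $z=-\mathfrak m/\sqrt{\kappa(0)}$ and $H_k$ is the $k$th Hermite polynomial \cite[Theorem 11.7.2]{AT}. Choose $\mathfrak m$ with $H_d(z)\ne0$; for even $d$ one may take $\mathfrak m=0$. Then $c_*\ne0$, and for large $s$
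\[
\|\Gamma\|_2\ge\frac{|\cov(\EC,f(y))|}{\sqrt{\var\EC}}\ge\frac{c\,s^{d-\beta}}{\sqrt{s^dI(s)}}=c\tau .
\]
Together with \eqref{e:rp}, this proves the theorem. \qed

\end{document}
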